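\documentclass[twocolumn,prb,aps,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Exact mobility edges and complex spectra of slowly varying network models with a complex phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility edges (MEs) of networks with the potential $V\cos(\pi\alpha n^\nu+\phi)$, $0<\nu<1$, are usually obtained by treating the potential as locally constant. For a complex phase $\phi+ih$, only numerical results have been available. Here we solve this problem for arbitrary $h$, with proofs. For networks that reduce to a chain with effective energy $f(E)$ and effective potential $g(E)V$, the Lyapunov exponent is $\max\{\gamma_0(E),\,|h|+\ln|g(E)V/2|\}$, where $\gamma_0$ is its value at $h=0$. It vanishes when $|f|+|gV|\le2$ and $|gV|e^{|h|}\le2$. The first condition gives the known MEs. The second gives a new family, which coincides with the self-dual edges of the $\nu=1$ model. Local constancy fails here: it predicts a positive exponent for every $h\ne0$, and we show that this prediction describes a staircase approximation of the potential instead. We then treat Hermitian periodic networks of any width and finite hopping range with one modulated site per cell. For these we obtain the limiting eigenvalue distribution in the complex plane, a quantized winding number, and the exact value of $h$ at which complex spectrum appears.
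\end{abstract}
\maketitle

\section{Introduction}

Localization in one dimension depends strongly on the correlations of the potential. Uncorrelated disorder localizes all states \cite{Anderson,Abrahams}, whereas the Aubry-Andr\'e-Harper (AAH) model has a transition at a finite strength, fixed by self-duality \cite{AA}. Its mosaic \cite{Mosaic} and network \cite{Hidden} generalizations have mobility edges (MEs), that is, energies at which the Lyapunov exponent changes from zero to a positive value.

A second route to MEs is the slowly varying potential $V\cos(\pi\alpha n^\nu+\phi)$ with $0<\nu<1$ \cite{GF,Thouless,DHX}. Das Sarma, He, and Xie found its MEs by freezing the potential locally \cite{DHX}. For a real phase, this principle of local constancy was justified by Stolz \cite{Stolz}, by Simon and Zhu in the continuum \cite{SZ}, and by Kr\"uger \cite{Krueger}. MEs have since been obtained for slowly varying mosaic chains \cite{Gong} and ladders \cite{Goswami}. Hu {\it et al.} \cite{Hu} treated networks by integrating out the periodic sites, and expressed the MEs through an effective energy $f(E)$ and an effective potential $g(E)V$. They also considered a complex phase $\phi+ih$, for which they reported a transition numerically but gave no formula. Tang and He \cite{TH} studied a different complex model, a dimerized chain with conjugate slowly varying potentials, using frozen bands and numerics.

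For $\nu=1$ the complex phase is well understood. Avila's global theory shows that the Lyapunov exponent is piecewise linear in $h$ \cite{Avila}, and exact MEs, spectra, and winding numbers are known \cite{Longhi,Liu1,Liu2,WWYZ}. This theory needs a fixed irrational frequency. For $\nu<1$ the local frequency drifts to zero, so it does not apply. Freezing is also doubtful, because the eigenvalues of non-normal matrices with slowly varying entries are observed to follow curves instead of filling the frozen spectra \cite{GS26,Shapiro}.

In this work we solve the slowly varying networks for arbitrary $h$. We determine the Lyapunov exponent and find a second family of MEs, $|g(E)V|e^{|h|}=2$, which local constancy misses. The MEs of Ref.~\cite{Hu} are recovered, with a proof, at $h=0$. We also determine the complex spectrum, including that of networks which do not reduce to a nearest-neighbor chain. The method closes long pieces of the chain into rings with an analytic phase and then applies an exponential weight in momentum space. The weight is an elementary case of the complex deformations of phase space of Melin and Sj\"ostrand \cite{MS}, and the lower bounds use Herman's subharmonicity argument \cite{Herman}.

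Section~\ref{sec:mosaic} gives the MEs of the mosaic models and derives them. Section~\ref{sec:network} treats general networks. Section~\ref{sec:exp} comments on experiments, and Sec.~\ref{sec:concl} summarizes the results and their limits.

\section{Mosaic models with a complex phase}
\label{sec:mosaic}

\subsection{Hamiltonian and MEs}

With unit hopping, the mosaic model of period $\kappa$ is
\begin{equation}
\mathcal H=-\sum_i(c_{i+1}^\dagger c_i+\mathrm{H.c.})
+\sum_jV\cos(\theta_j+\zeta)\,c_{\kappa j}^\dagger c_{\kappa j},
\end{equation}
where
\begin{equation}
\theta_j=\theta(j)=\pi\alpha j^\nu,\qquad \zeta=\phi+ih .
\end{equation}
Throughout, $V,\alpha>0$ and $0<\nu<1$. Labeling the potential by the site instead of the cell, as in Ref.~\cite{Hu}, only rescales $\alpha$. Eliminating the periodic sites gives, up to a gauge sign,
\begin{equation}
\psi_{j+1}+\psi_{j-1}+\lambda\cos(\theta_j+\zeta)\psi_j=\varepsilon\psi_j ,
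\label{eq:chain}
\end{equation}
with $\varepsilon=f(E)$ and $\lambda=g(E)V$. Writing $E=2\cos p$, one has $f=2\cos\kappa p$ and $g=\sin\kappa p/\sin p$. The Lyapunov exponent per cell, $\gamma$, is the limit of
\begin{gather}
\gamma^{(L)}=\frac1L\ln\|T_L\cdots T_1\|,\\
T_j=\begin{pmatrix}\varepsilon-\lambda\cos(\theta_j+\zeta)&-1\\1&0\end{pmatrix}.
\end{gather}

Two limits are known. For $h=0$ the MEs lie at $|f|+|gV|=2$ \cite{Gong,Hu}. For $\nu=1$ and irrational $\alpha$ they lie at $|gV|e^{|h|}=2$ \cite{Mosaic,Liu1}. We will find both families in the present model.

Let $\avg{\cdot}$ denote an average over $[0,2\pi]$. For $\lambda\neq0$, define
\begin{gather}
\mu(k)=\frac{\varepsilon-2\cos k}{\lambda}=\frac{\omega(k)+\omega(k)^{-1}}2,\quad|\omega|\ge1,\nonumber\\
\rho(k)=\ln|\omega(k)|,\qquad h_c=\avg{\rho}_k .
\label{eq:hc}
\end{gather}
The number $h_c$ plays the role of the dual Lyapunov exponent of Ref.~\cite{GJYZ}. Jensen's formula gives
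\begin{equation}
\avg{\ln|\mu-\cos(\theta+ih)|}_\theta=\max\{|h|,\rho\}-\ln2 ,
\label{eq:jensen}
\end{equation}
and therefore
\begin{equation}
\gamma_0\equiv\avg{\ln|\varepsilon-2\cos k-\lambda\cos\theta|}_{k,\theta}
=\ln\frac{|\lambda|}2+h_c .
\label{eq:g0}
\end{equation}
Averaging first over $k$ shows that $\gamma_0$ is the mean of the frozen exponents at $h=0$. Thus $\gamma_0\ge0$, and for real parameters $\gamma_0=0$ exactly when $|\varepsilon|+|\lambda|\le2$.

We call $(\varepsilon,\lambda)$ \emph{admissible} if $\lambda\ne0$ and $\im\mu(k)$ does not change sign. Real pairs with $\lambda\neq0$ are admissible. For the mosaic models, and for every Hermitian network that reduces to Eq.~(\ref{eq:chain}), the functions $f$ and $g$ are rational and real on the real axis, and
\begin{equation}
\im\frac{f(E)-2\cos k}{g(E)}>0\quad\text{for }\im E>0
\label{eq:herglotz}
\end{equation}
(see Sec.~\ref{sec:herm}). Nonreal energies are then admissible too.

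\begin{theorem}\label{thm:LE}
Let $s=\min(\nu,1-\nu)/100$, let $(\varepsilon,\lambda)$ be admissible, and put
\begin{equation}
\gamma_h=\max\Big\{\gamma_0,\ |h|+\ln\frac{|\lambda|}2\Big\}.
\label{eq:main}
\end{equation}
The following statements hold for all real $\phi$ and $h$.

(a) $\gamma^{(L)}\le\gamma_h+CL^{-s}$, with $C$ locally uniform in $\varepsilon$, $\lambda$, and $\zeta$.

(b) $\gamma^{(L)}=\gamma_h+O(L^{-s})$ in each of three cases: $\gamma_h=0$; $|h|>h_c$; or $|h|<h_c$ and $\mu(k)\notin[-1,1]$ for all $k$.

(c) If $f$ and $g$ are real rational functions obeying Eq.~(\ref{eq:herglotz}), then $\gamma^{(L)}\to\gamma_h$ for almost every real $E$ with $|h|<h_c(E)$. For $h=0$ this holds for almost every real $E$.
\end{theorem}

On the real axis the exponent therefore vanishes whenever
\begin{equation}
|f(E)|+|g(E)V|\le2\quad\text{and}\quad|g(E)V|\,e^{|h|}\le2 .
\label{eq:ME}
\end{equation}
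It is positive at almost every other real energy, leaving aside the critical set $h_c(E)=|h|\neq0$. The MEs are the boundary points of the set (\ref{eq:ME}), and they do not depend on $\alpha$, $\nu$, or $\phi$. At a resonant energy, where $g=0$, the matrices $T_j$ are constant and Eq.~(\ref{eq:ME}) applies trivially.

For $\kappa=1$, the window $|E|\le2-V$ survives unchanged up to $|h|=\ln(2/V)$ and then disappears at once. For $\kappa=2$ we have $f=E^2-2$ and $g=E$. Apart from the resonance $E=0$, the window is
\begin{equation}
V\le|E|\le\min\Big\{E_+,\frac{2e^{-|h|}}V\Big\},
\label{eq:k2}
\end{equation}
where $E_+=(\sqrt{V^2+16}-V)/2$. For $V<\sqrt2$, the outer edge stays fixed until $|h|=\ln[2/(VE_+)]$. It then moves inward, and the window closes at $|h|=\ln(2/V^2)$.

For $V=1$ these two values are $0.247$ and $\ln2=0.693$. Reference~\cite{Hu} estimated numerically that the transition for $V=1$ is at $h\approx0.42$. This is not the threshold of the infinite system, since at $h=0.42$ the exponent still vanishes for $1\le|E|\le1.31$.

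We first compare Eq.~(\ref{eq:main}) with local constancy in Sec.~\ref{sec:frozen}, and then prove it in Sec.~\ref{sec:proof}.

\subsection{Breakdown of local constancy}
\label{sec:frozen}

Let $z(\theta)$ be the root of $z+z^{-1}=\varepsilon-\lambda\cos(\theta+ih)$ with $|z|\ge1$. Local constancy predicts the exponent
\begin{equation}
\gamma_{\rm fr}=\avg{\ln|z|}_\theta=\ln\frac{|\lambda|}2+\avg{\max\{|h|,\rho\}}_k ,
\label{eq:fr}
\end{equation}
where we used Eq.~(\ref{eq:jensen}). The exact result (\ref{eq:main}) has $\max\{|h|,\avg\rho_k\}$ in place of the last term. Hence $\gamma_{\rm fr}>\gamma_h$ whenever $\min\rho<|h|<\max\rho$. For real $\varepsilon$, real $\lambda\ne0$, and any $h\ne0$, the frozen potential is nonreal for almost every $\theta$. So $\gamma_{\rm fr}>0$, and local constancy predicts no ME at all.

The value $\gamma_{\rm fr}$ belongs to a slightly different potential. To show this we use the avalanche principle \cite{GS}. It states that if $A_1,\dots,A_n\in SL(2,\mathbb C)$ satisfy $\|A_i\|\ge\mathcal M>n$ and
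\begin{equation}
\ln\|A_{i+1}\|+\ln\|A_i\|-\ln\|A_{i+1}A_i\|<\tfrac12\ln\mathcal M
\end{equation}
for all $i$, then
\begin{align}
\ln\|A_n\cdots A_1\|={}&\sum_{i=1}^{n-1}\ln\|A_{i+1}A_i\|\nonumber\\
&-\sum_{i=2}^{n-1}\ln\|A_i\|+O(n/\mathcal M).
\label{eq:AP}
\end{align}
Below, $c$ and $C$ denote positive constants independent of the system size.

\begin{proposition}\label{prop:stair}
Let $\varepsilon$, $\lambda\ne0$, and $h\ne0$ be real, and let $b=(1-\nu)/8$. There is a piecewise constant phase, differing from $\theta_j+\phi$ by $O(j^{-b})$, for which the Lyapunov exponent equals $\gamma_{\rm fr}$.
\end{proposition}

{\it Proof.} Cut the chain into blocks that start at $n_i$ and have lengths $\ell_i=\lceil n_i^{4b}\rceil$. On block $i$ choose a constant phase $\vartheta_i$ within $O(n_i^{-b})$ of $\theta_j+\phi$, with $|\sin\vartheta_i|\ge n_i^{-b}/2$. The imaginary part of the potential then forces $z_i=z(\vartheta_i)$ to obey $|z_i|-1\ge cn_i^{-b}$. The transfer matrix of the block is
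\begin{equation}
A_i=z_i^{\ell_i}\Pi_i+z_i^{-\ell_i}(1-\Pi_i),
\end{equation}
where $\Pi_i=(z_i,1)^T(1,-z_i^{-1})/(z_i-z_i^{-1})$. We have $1\le\|\Pi_i\|\le Cn_i^b$ and
\begin{equation}
\|\Pi_{i+1}\Pi_i\|\ge c|z_i-z_{i+1}^{-1}|\ge cn_i^{-b}.
\end{equation}
Also $|z_i|^{\ell_i}\ge\exp(cn_i^{3b})$. It follows that $\ln\|A_i\|=\ell_i\ln|z_i|+O(\ln n_i)$, and that $\ln\|A_{i+1}A_i\|$ is the sum of two such terms with the same error. Applying Eq.~(\ref{eq:AP}) to the blocks in $[\sqrt L,L]$ gives $\gamma^{(L)}=L^{-1}\sum_i\ell_i\ln|z_i|+o(1)$. This tends to $\gamma_{\rm fr}$, because $\theta_j$ is equidistributed modulo $2\pi$. $\square$

A perturbation that vanishes at infinity can thus change the exponent from zero to a positive value. Random perturbations are known to restore frozen spectral laws in related matrix models \cite{CZ,BPZ}. Any proof of Theorem~\ref{thm:LE} must therefore use more than the slowness of the potential. Ours uses the analyticity of $\theta(j)$.

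For $h\ne0$, a vanishing exponent does not mean that the solutions are bounded. Take $\varepsilon$ and $\lambda\ne0$ real, and put $v_j=\varepsilon-\lambda\cos(\theta_j+\zeta)$. The current $J_j=\im(\psi_{j+1}\bar\psi_j)$ obeys $J_j-J_{j-1}=|\psi_j|^2\im v_j$. Near every large $n$ there is a stretch of length $cn^{1-\nu}$ on which $\im v_j\ge c$. There $J_{j+1}-J_{j-1}\ge2c|J_j|$, so a positive current grows exponentially. Consequently $\limsup_n n^{\nu-1}\ln\|T_n\cdots T_1\|>0$. In this paper an ME always means the boundary between zero and positive Lyapunov exponent.

\subsection{Analytical solutions}
\label{sec:proof}

Take $L$ large, and set
\begin{equation}
\ell=\lceil L^{1-\nu+20s}\rceil,\qquad\tau=L^{-9s}.
\end{equation}
A \emph{window} is an interval of cells $I\subset[L^{1-s},L]$ with $\ell\le|I|\le4\ell$. It contains many periods of the potential. We first close a window into a ring, then solve the ring, and finally join the windows.

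The ring operator will have a very large inverse. Its phase must therefore match $\theta_n$ on $I$ with extreme accuracy, while remaining analytic around the whole ring. A doubly exponential cutoff achieves both.

\begin{lemma}\label{lem:close}
Fix $Y\ge1$. For each window $I$, with midpoint $n_0$, there are integers $q,M$ and a real $2\pi$-periodic function $\Delta$ with the following properties. Put $\beta=2\pi M/q$, $x_n=2\pi(n-n_0)/q$, and
\begin{equation}
\tilde\theta_n=\theta(n_0)+Mx_n+\Delta(x_n).
\end{equation}

(i) $\tau|I|\le q-|I|\le C\tau|I|$, $M\ge cL^{20s}$, and $\beta\le CL^{-99s}$.

(ii) $|\tilde\theta_n-\theta_n|\le e^{-L^2}$ for $n\in I$.

(iii) The Fourier coefficients $c_l^\pm$ of $e^{\pm i\Delta}-1$ satisfy $\sum_l|c_l^\pm|e^{Y|l|/M}\le CL^{-36s}$.
\end{lemma}

{\it Proof.} The slope $\theta'=\theta'(n_0)$ lies between $cL^{\nu-1}$ and $CL^{\nu-1+s}$. Choose
\begin{equation}
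M=\Big\lceil\frac{(1+\tau)|I|\theta'}{2\pi}\Big\rceil,\qquad q=\Big\lceil\frac{2\pi M}{\theta'}\Big\rceil .
\end{equation}
Then $cL^{20s}\le M\le CL^{21s}$ and $\beta\le\theta'$, and (i) follows. Moreover, $|x_n|\le\pi/(1+\tau)\le\pi-2\tau$ on $I$. Since $q\ll n_0$, the function
\begin{equation}
\delta(x)=\theta\Big(n_0+\frac{qx}{2\pi}\Big)-\theta(n_0)-Mx
\end{equation}
is analytic for $|x|\le6$. By Taylor's formula, it obeys there
\begin{equation}
|\delta|\le C(\theta'+M^2n_0^{-\nu})\le CL^{-57s}.
\end{equation}

Let $\Lambda=M/(2Y+2)$, and define
\begin{gather}
p(x)=Z^{-1}\exp\big[-e^{\Lambda(\cos x+\cos\tau)}\big],\\
\sigma(x)=x-2\pi\int_0^xp(x')\,dx',
\end{gather}
where $Z$ is chosen so that $\int_{-\pi}^\pi p=1$. The function $\sigma$ is entire and $2\pi$-periodic, and $|\sigma|\le\pi$ on the real axis. For $|x-\pi|\le\tau$ we have $Zp\ge1/e$, so $Z\ge2\tau/e$.

In the strip $|\im x|\le(Y+1)/M$ we have $|\im(\Lambda\cos x)|\le1$. The inner exponential then has positive real part, and $|Zp|\le1$. Hence $|\sigma'|\le C/\tau$ in the strip. Since $\tau M\to\infty$, this gives $|\sigma|\le5$ there.

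Now set $\Delta(x)=\delta(\sigma(x))$. This function is periodic, and it is analytic and $O(L^{-57s})$ in the strip. Therefore $|c_l^\pm|\le CL^{-57s}e^{-(Y+1)|l|/M}$. Summing over $l$ costs a factor $CM$, which proves (iii).

Finally, for real $|x|\le\pi-2\tau$ we have $\cos x+\cos\tau\ge\tau^2$, and $\Lambda\tau^2\ge cL^{2s}$. Thus $|\sigma(x)-x|\le C\tau^{-1}\exp(-e^{cL^{2s}})$, which proves (ii). $\square$

On the ring $\mathbb Z_q$, let $\hat k$ be the momentum, with values in $2\pi\mathbb Z/q$. For a general periodic function $\mu(k)$, define $\omega$, $\rho$, and $h_c$ as in Eq.~(\ref{eq:hc}), and consider
\begin{equation}
A=\mu(\hat k)-\cos(\tilde\theta_n+\zeta).
\end{equation}

\begin{lemma}\label{lem:ring}
Let $|\mu|,|\mu'|,|h|\le C_0$, and let $\im\mu$ not change sign. Assume one of the following:

(A) $|h|\ge h_c+L^{-s}$;

(B) $|h|\le h_c-c_0$ and $\min\rho\ge c_0$, with $c_0>0$ fixed.

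\noindent Then, for $Y$ large enough depending only on $C_0$,
\begin{gather}
\ln|\det A|=q\big[\max\{|h|,h_c\}-\ln2+O(L^{-20s})\big],\\
\ln\|A^{-1}\|\le CqL^{-20s},
\end{gather}
uniformly in $\mu$, $\zeta$, and $I$.
\end{lemma}

{\it Proof.} On each closed half-plane, the root $\omega$ can be chosen as a locally H\"older-$\frac12$ function of $\mu$. Hence $\omega(k)$ and $\rho(k)$ are H\"older-$\frac12$ with uniform constants.

Let $X$ be multiplication by $e^{i[\theta(n_0)+Mx_n+\zeta]}$. It maps $|k\rangle$ to $|k+\beta\rangle$ with a factor of modulus $e^{-h}$. We take $h\ge0$; for $h<0$ one interchanges $X$ and $X^{-1}$. Writing $\omega$ for $\omega(\hat k)$, define
\begin{align}
2B&=(1-X\omega^{-1})\,\omega\,(1-\omega^{-1}X^{-1})\nonumber\\
&=\omega+X\omega^{-1}X^{-1}-X-X^{-1}.
\end{align}
Then
\begin{align}
2(A-B)={}&\omega^{-1}(\hat k)-\omega^{-1}(\hat k-\beta)-X(e^{i\Delta}-1)\nonumber\\
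&-X^{-1}(e^{-i\Delta}-1).
\label{eq:AB}
\end{align}

Next we redistribute the imaginary phase over the Brillouin zone. Put
\begin{equation}
y(k)=\begin{cases}\rho(k)+h-h_c&\text{in case (A)},\\ (h/h_c)\,\rho(k)&\text{in case (B)}.\end{cases}
\end{equation}
In both cases $\avg y=h$, so $F(k)=\int_0^k(y-h)\,dk'$ is periodic. Choose $Y\ge\max|y-h|$, and let $K=e^{-F(\hat k)/\beta}$. Then $KX^{\pm1}K^{-1}$ are shifts in momentum whose weights have modulus $e^{\mp y(k)+O(\beta^{1/2})}$.

The harmonic $e^{ilx_n}$ shifts the momentum by $\beta l/M$, so $\|Ke^{ilx_n}K^{-1}\|\le e^{Y|l|/M}$. The first difference in Eq.~(\ref{eq:AB}) commutes with $K$ and is $O(\beta^{1/2})$. Lemma~\ref{lem:close} therefore gives
\begin{equation}
\|K(A-B)K^{-1}\|\le CL^{-36s}.
\label{eq:pert}
\end{equation}

Now $2KBK^{-1}=(1-S_1)\,\omega\,(1-S_2)$, where $S_1$ and $S_2$ are weighted shifts by $\beta$ and $-\beta$. Their weights have moduli
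\begin{equation}
e^{-y-\rho+O(\beta^{1/2})}\quad\text{and}\quad e^{y-\rho+O(\beta^{1/2})},
\end{equation}
respectively. In case (A), both $S_1$ and $S_2^{-1}$ have norm at most $\exp(-L^{-s}/2)$. In case (B), the same is true of $S_1$ and $S_2$. In either case a Neumann series gives
\begin{equation}
\|KB^{-1}K^{-1}\|\le CL^{2s}.
\label{eq:Binv}
\end{equation}

Each contracting shift $S$ consists of at most $M$ cycles, of length at least $q/M\ge cL^{99s}$. A cycle contributes to $\det(1-S)$ the factor $1$ minus the product of its weights. Hence $\det(1-S)=1+o(1)$. In case (B) this gives
\begin{equation}
\ln|\det2B|=\sum_k\rho(k)+o(1)=qh_c+O(q^{1/2}).
\end{equation}
In case (A) there is the additional factor $|\det S_2|=e^{qh}\prod_k|\omega(k)|^{-1}$, so $\ln|\det2B|=qh+o(1)$.

By Eqs.~(\ref{eq:pert}) and (\ref{eq:Binv}), $KAK^{-1}=KBK^{-1}(1+R)$ with $\|R\|\le CL^{-34s}$. Together with $q\ge L^{100s}$, this proves the determinant estimate. The bound on $A^{-1}$ follows from $\ln(\|K\|\|K^{-1}\|)\le2\pi Y/\beta=Yq/M$. $\square$

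To open the ring again, we use the elementary inequality
\begin{equation}
|\det(G+G')|\le|\det G|\,\big(1+\|G^{-1}\|\|G'\|\big)^{\operatorname{rank}G'} .
\label{eq:rank}
\end{equation}

{\it Proof of Theorem~\ref{thm:LE}.} Suppose first that (A) or (B) holds. Let $\tilde T$ be the transfer matrix around the ring, starting at the first cell of $I$. Then $\det(\lambda A)=\operatorname{tr}\tilde T-2$, so $\|\tilde T\|\ge|\det\lambda A|/4$.

Conversely, each entry of $\tilde T$ is, up to a sign, the determinant of an open chain. This is the determinant of a matrix that differs from $\lambda A$ by bounded amounts in at most two rows. Lemma~\ref{lem:ring} and Eq.~(\ref{eq:rank}) thus give $\ln\|\tilde T\|=q[\gamma_h+O(L^{-20s})]$.

The one-step matrices and their inverses are bounded. Removing the $q-|I|$ extra factors therefore changes $\ln\|\tilde T\|$ by $O(\tau|I|)$. Restoring the true phases on $I$ changes the product by at most $C^qe^{-L^2}$. So the transfer matrix across any window obeys
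\begin{equation}
\ln\|T_I\|=|I|\,\big[\gamma_h+O(L^{-9s})\big].
\label{eq:window}
\end{equation}

(a) Split $[L^{1-s},L]$ into windows with lengths between $\ell$ and $2\ell$. The initial segment contributes $O(L^{1-s})$ to the logarithm of the norm. In case (A), submultiplicativity and Eq.~(\ref{eq:window}) give the bound. In particular, $\gamma^{(L)}\le\gamma_0+CL^{-s}$ on the two lines $\im\zeta=\pm(h_c+L^{-s})$. The function $\gamma^{(L)}$ is subharmonic and $2\pi$-periodic in $\zeta$. By the maximum principle, the same bound holds between the lines.

(b) If $\gamma_h=0$, use (a) and $\gamma^{(L)}\ge0$. Otherwise $\gamma_h>0$, and (A) or (B) holds for large $L$. The union of two neighboring windows of the partition is again a window. Equation~(\ref{eq:window}) therefore verifies the hypotheses of the avalanche principle with $\mathcal M=e^{\gamma_h\ell/2}$, and Eq.~(\ref{eq:AP}) gives the claim.

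(c) Take a real energy that is not a zero of $g$ or a pole of $f$ or $g$. Assume that $h_c>|h|$ there, or that $h=0$. Let $\Omega$ be a small upper half-disk centered at this energy. By Eq.~(\ref{eq:herglotz}), $h_c>|h|$ in $\Omega$, and $\gamma_h=\gamma_0$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. By (a), the function
\begin{equation}
\chi_L(E)=\gamma_0(E)+CL^{-s}-\gamma^{(L)}(E)
\end{equation}
is nonnegative on $\overline\Omega$, and it is superharmonic in $\Omega$. By (b), it is $O(L^{-s})$ at a fixed interior point. Its integral against the harmonic measure of that point is therefore $O(L^{-s})$.

These integrals are summable along $L_j=\lceil j^{2/s}\rceil$, so $\chi_{L_j}\to0$ almost everywhere on the real diameter. Since $L_{j+1}/L_j\to1$ and $|L\gamma^{(L)}-L'\gamma^{(L')}|\le C|L-L'|$, the full sequence converges. Countably many such diameters cover the required energies, up to a finite set. $\square$

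\section{Network models with a complex phase}
\label{sec:network}

\subsection{Hermitian backgrounds}
\label{sec:herm}

We now allow any periodic Hermitian network with $d$ sites per cell and hopping over at most $r$ cells. One site in cell $j$ carries the additional potential $V\cos(\theta_j+\zeta)$, and we call the other sites passive. The passive sites may form a connected lattice with dispersive bands, so the network need not reduce to Eq.~(\ref{eq:chain}).

Write the Bloch matrix at $V=0$ as
\begin{equation}
\mathsf H(k)=\begin{pmatrix}a(k)&\mathbf b(k)^\dagger\\\mathbf b(k)&\mathsf H_p(k)\end{pmatrix}.
\end{equation}
Integrating out the passive sites produces
\begin{gather}
Q(k,E)=\det[E-\mathsf H_p(k)],\\
m(k,E)=E-a-\mathbf b^\dagger(E-\mathsf H_p)^{-1}\mathbf b .
\end{gather}
For $\im E>0$ one has $\im m\ge\im E$. For networks that reduce to Eq.~(\ref{eq:chain}), $m=(f\mp2\cos k)/g$, which proves Eq.~(\ref{eq:herglotz}). In general we put $\mu=m/V$ and define $h_c(E)$ by Eq.~(\ref{eq:hc}). We also define
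\begin{align}
U_0(E)&=\avg{\ln|Q\,(m-V\cos\theta)|}_{k,\theta},\\
U_\infty(E)&=\avg{\ln|Q|}_k+\ln(V/2).
\end{align}
The function $U_0$ is the logarithmic potential of the frozen Hermitian bands. By Eq.~(\ref{eq:jensen}), $h_c=U_0-U_\infty$. Off the real axis, $h_c$ is positive, harmonic, and nonconstant.

Let $H_L$ be the Hamiltonian of $L$ cells with open ends. Put $D_L=\det(E-H_L)$ and $u_L=L^{-1}\ln|D_L|$. The winding number per cell is
\begin{equation}
w_L(E,h)=\frac1{2\pi iL}\int_0^{2\pi}\partial_\phi\ln D_L\,d\phi ,
\end{equation}
understood as a one-sided limit in $h$ if $D_L$ vanishes on the contour.

\begin{theorem}\label{thm:spec}
Define
\begin{gather}
U_h=\max\{U_0,\ U_\infty+|h|\},\\
h_*=\inf_{\im E>0}h_c(E).
\end{gather}

(a) For every $h$ and almost every $\phi$, $u_L\to U_h$ in $L^1_{\rm loc}(\mathbb C)$. The normalized eigenvalue distribution of $H_L$ converges weakly to $\nabla^2U_h/(2\pi d)$. Its nonreal part lies on the curves $h_c(E)=|h|$, with line density $|\nabla h_c|/(2\pi d)$.

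(b) The limiting distribution is carried by the real axis if and only if $|h|\le h_*$. In that case it does not depend on $h$.

(c) For every nonreal $E$, $w_L\to0$ if $|h|<h_c(E)$, and $w_L\to-\operatorname{sgn}h$ if $|h|>h_c(E)$.
\end{theorem}

The single function $h_c(E)$ thus locates the complex eigenvalues, the jump of the winding number, and the kink of the Lyapunov exponent in Eq.~(\ref{eq:main}).

For the plain chain, $h_c=\gamma_0+\ln(2/V)$, which gives $h_*=\max\{0,\ln(2/V)\}$. For the mosaic model with $\kappa=2$, we find
\begin{equation}
h_*=\max\Big\{0,\ \ln\frac{V+\sqrt{V^2+16}}{4V}\Big\}.
\label{eq:hstar}
\end{equation}
For $V<\sqrt2$, complex spectrum therefore appears exactly when the outer ME in Eq.~(\ref{eq:k2}) starts to move.

To derive Eq.~(\ref{eq:hstar}), note that $h_c=\gamma_0+\ln(2/|EV|)$ diverges at $E=0$ and $E=\infty$ and is continuous elsewhere. By the minimum principle and the symmetry $E\to-E$, it suffices to consider $E>0$. If $V\ge\sqrt2$, then $|\mu|\le1$ at $E=\sqrt2$, so $h_*=0$.

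Now let $V<\sqrt2$. On $(0,E_+]$ we have $h_c\ge\ln[2/(VE_+)]$, with equality at $E_+$. On $(E_+,2)$, put $\cos\theta_*=(4-E^2)/(EV)$. Then
\begin{equation}
\frac{d\gamma_0}{dE}=\int_{-\theta_*}^{\theta_*}\frac{(2E+V\cos\theta)\,d\theta/2\pi}{E\sqrt{V(E+V\cos\theta)(\cos\theta-\cos\theta_*)}} .
\end{equation}
Using $2E+V\cos\theta\ge2\sqrt{E(E+V\cos\theta)}$ and $\cos\theta-\cos\theta_*\le(\theta_*^2-\theta^2)/2$, we obtain $d\gamma_0/dE\ge\sqrt{2/(EV)}>1/E$. So $h_c$ increases on this interval. For $E\ge2$, $\mu(k)$ is nonnegative and increasing in $E$, so $h_c$ cannot decrease. The minimum is therefore at $E_+$, which gives Eq.~(\ref{eq:hstar}).

The $N$-path network of Ref.~\cite{Hu} has $f=E^2/N-2$ and $g=E/N$. Its MEs and threshold follow from Eqs.~(\ref{eq:k2}) and (\ref{eq:hstar}) by replacing $E$ and $V$ with $E/\sqrt N$ and $V/\sqrt N$.

\subsection{Derivation of the spectrum}

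{\it Upper bound.} We first show that
\begin{equation}
u_L(E,\zeta)\le U_h(E)+CL^{-s},
\label{eq:upper}
\end{equation}
locally uniformly in $\zeta$ and in $E$ outside the passive bands.

Close a window $I$ into a ring with Hamiltonian $\tilde H$, using Lemma~\ref{lem:close}. The Schur complement formula gives
\begin{equation}
\det(E-\tilde H)=V^q\det A\,\prod_kQ(k,E),
\end{equation}
and also $\|(E-\tilde H)^{-1}\|\le C(1+\|A^{-1}\|)$.

Let $\mathcal D(E)$ be any minor of $E-\tilde H$, restricted to $I$, obtained by deleting rows and columns within $r$ cells of the ends of $I$. Let $\mathcal D'(E)$ be the characteristic polynomial of the remaining $q-|I|$ cells. Up to a sign, $\mathcal D\mathcal D'$ is the determinant of a matrix that differs from $E-\tilde H$ by bounded amounts in at most $4rd$ rows. In case (A), Lemma~\ref{lem:ring} and Eq.~(\ref{eq:rank}) therefore give
\begin{equation}
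\ln|\mathcal D|+\ln|\mathcal D'|\le q\big[U_\infty+|h|+CL^{-20s}\big].
\label{eq:two}
\end{equation}

Suppose that $|h|\ge h_c(E_0)+2L^{-s}$. Since $h_c$ is H\"older-$\frac12$ in $E$, case (A) holds on the circle $|E-E_0|=L^{-3s}$. We average Eq.~(\ref{eq:two}) over this circle. The function $U_\infty$ is harmonic, and $\ln|\mathcal D|$ is subharmonic. The polynomial $\mathcal D'$ is monic, so the mean of $\ln|\mathcal D'|$ is at least $-3sd(q-|I|)\ln L$. Hence
\begin{equation}
\ln|\mathcal D(E_0)|\le|I|\big[U_\infty(E_0)+|h|+CL^{-8s}\big].
\label{eq:minor}
\end{equation}
Restoring the true phases changes $\mathcal D$ by at most $C^qe^{-L^2}$, which does not affect this bound.

Now partition the system into the initial segment and windows, as before, and expand $D_L$ in the couplings across the cuts. There are $O(L/\ell)$ cuts, so there are at most $C^{L/\ell}$ terms. Each nonzero term is a coefficient of size at most $C^{L/\ell}$ times one minor from each piece. The minor from the initial segment is at most $\exp(CL^{1-s})$, and the others obey Eq.~(\ref{eq:minor}). This proves Eq.~(\ref{eq:upper}) for $|h|\ge h_c+2L^{-s}$. The maximum principle in $\zeta$ extends it to all $h$.

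{\it Real phase.} Fix a nonreal $E$. Let $[-E_m,E_m]$ contain the spectra of all $H_L$ and of all frozen Bloch matrices at $h=0$. It then contains the passive bands as well. For $h=0$, the difference $u_L-U_0$ is harmonic outside this interval and vanishes at infinity. By Eq.~(\ref{eq:upper}), it is at most $CL^{-s}$ on an ellipse that surrounds the interval and leaves $E$ outside. Harnack's inequality in the exterior of the ellipse gives
\begin{equation}
u_L(E,\phi)=U_0(E)+O(L^{-s}).
\label{eq:real}
\end{equation}

{\it Phase average.} The mean $\bar u_L(h)=\avg{u_L(E,\phi+ih)}_\phi$ is convex in $h$. For $|h|\le h_c$, we combine $\bar u_L(h)\ge2\bar u_L(0)-\bar u_L(-h)$ with Eqs.~(\ref{eq:upper}) and (\ref{eq:real}). The result is $\bar u_L(h)\ge U_0-CL^{-s}$.

For $|h|>h_c$, we use the fact that $D_L$ is a Laurent polynomial in $e^{i\zeta}$. The coefficients of $e^{\pm iL\zeta}$ have modulus $(V/2)^L|\det(E-H_{p,L})|$, where $H_{p,L}$ is the passive part of $H_L$. Closing $H_{p,L}$ into a ring is a Hermitian change of bounded rank and norm. Applying Eq.~(\ref{eq:rank}) in both directions gives $\ln|\det(E-H_{p,L})|=L\avg{\ln|Q|}_k+O(1)$. Jensen's inequality then yields $\bar u_L(h)\ge U_\infty+|h|-C/L$. Altogether,
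\begin{equation}
\bar u_L(h)=U_h(E)+O(L^{-s}).
\label{eq:mean}
\end{equation}
The Cauchy-Riemann equations give $w_L=-\partial_h\bar u_L$. Derivatives of convergent convex functions converge wherever the limit is differentiable, which proves (c).

{\it Almost every phase.} We use Cartan's estimate in the following form \cite{Levin}. If $\Phi$ is analytic for $|z|\le2eR$ and $|\Phi(0)|=1$, then for small $\eta>0$
\begin{equation}
\ln|\Phi(z)|\ge-\ln\frac{15e^3}{\eta}\,\ln\max_{|z'|\le2eR}|\Phi(z')|
\end{equation}
for $|z|\le R$, outside disks whose radii sum to at most $\eta R$.

Let $E$ be nonreal, with $h_c(E)\ne|h|$. In a fixed strip around the line $\im\zeta=h$, the function $U_{\im\zeta}(E)$ is affine in $\im\zeta$. Dividing $D_L$ by a suitable exponential of $\zeta$ gives an analytic function $\Phi$ with $\ln|\Phi|=L(u_L-U_{\im\zeta})$. By Eq.~(\ref{eq:upper}), $\ln|\Phi|\le CL^{1-s}$ in the strip. By Eq.~(\ref{eq:mean}), every segment of the line of a fixed small length contains a point where $\ln|\Phi|\ge-CL^{1-s}$.

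We apply Cartan's estimate around these points with $\eta=L^{-2}$. It gives
\begin{equation}
|u_L-U_h|\le CL^{-s}\ln L
\end{equation}
outside a set of $\phi$ of measure $O(L^{-2})$. By the Borel-Cantelli lemma, $u_L(E)\to U_h(E)$ for almost every $\phi$.

The excluded energies have zero area. By Fubini's theorem, for almost every $\phi$ the convergence holds for almost every $E\in\mathbb C$. The functions $u_L$ are logarithmic potentials of measures of mass $d$ in a fixed disk, so they are bounded in $L^2_{\rm loc}$. They therefore converge in $L^1_{\rm loc}$, and their Laplacians converge weakly. Off the real axis, $U_h$ is the maximum of two harmonic functions whose difference is $h_c-|h|$. This gives the stated line density and proves (a).

Finally, if $|h|\le h_*$, then $U_h=U_0$. If $|h|>h_*$, then $h_c-|h|$ takes both signs in the upper half-plane, because $h_c\to\infty$ as $E\to\infty$. So $U_h$ is not harmonic there, and the nonreal part has positive mass. This proves (b). $\square$

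\subsection{Backgrounds with gain and loss}

Theorem~\ref{thm:LE} also applies when the background is not Hermitian, provided that $f$ and $g$ are real on the real axis. An example is the network of Ref.~\cite{Hu} with $2N$ paths carrying the potentials $\pm i\Gamma$, for which
\begin{equation}
f=\frac{E^2+\Gamma^2}{2N}-2,\qquad g=\frac{E^2+\Gamma^2}{2NE}.
\end{equation}
For real $E\ne0$, Eq.~(\ref{eq:ME}) becomes
\begin{gather}
|E|\ge V,\qquad(E^2+\Gamma^2)(|E|+V)\le8N|E|,\nonumber\\
(E^2+\Gamma^2)Ve^{|h|}\le4N|E| .
\label{eq:PT}
\end{gather}
The last inequality gives the new MEs. By Theorem~\ref{thm:LE}(b), $\gamma=0$ at every point of this region, and $\gamma=\gamma_h>0$ wherever $|h|>h_c$.

For the rest of the phase diagram, apply Theorem~\ref{thm:LE}(c) to the plain chain with coupling $\lambda$. It gives $\gamma=\gamma_h$ for almost every real pair $(\varepsilon,\lambda)$ with $|h|<h_c$, and for almost every real pair if $h=0$. The map $(E,V)\mapsto(f,gV)$ has Jacobian $f'g\neq0$ almost everywhere. The same statements therefore hold for almost every $(E,V)$.

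\section{Experimental considerations}
\label{sec:exp}

Reference~\cite{Hu} proposed to build these networks from optical waveguides. A complex phase changes the real on-site term to $V\cosh h\cos(\theta_j+\phi)$ and adds the gain or loss $-V\sinh h\sin(\theta_j+\phi)$. A uniform loss on all sites only shifts the spectrum, so net gain is not required. The clearest signature is Eq.~(\ref{eq:k2}): the inner ME does not move, while the outer ME stays fixed up to $h_*$ and then follows $2e^{-|h|}/V$.

Two cautions apply. Our results are asymptotic, and the exponent $s$ was not optimized, so they give no quantitative prediction for arrays of 50--100 sites. In addition, Proposition~\ref{prop:stair} shows that a small departure from the smooth profile can replace $\gamma_h$ by $\gamma_{\rm fr}$ in a long system. Fabrication errors, and rounding errors in a computation, may have a similar effect.

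\section{Conclusions}
\label{sec:concl}

We have determined the MEs of slowly varying networks at an arbitrary complex phase. They are given by Eq.~(\ref{eq:ME}), which combines the edges known at real phase with the self-dual edges of the $\nu=1$ models. The second family cannot be obtained from local constancy. For every Hermitian background with one modulated site per cell, the function $h_c(E)$ also fixes the complex spectrum and the winding number.

Several questions remain open. On the real axis with $|h|<h_c$, a positive exponent is established only at almost every energy, and the critical set $|h|=h_c\ne0$ is covered only where $\gamma_h=0$. The eigenvalue distribution is established for almost every $\phi$. We have not determined the fractal dimensions of the eigenvectors, which are of interest because of the stretched-exponential growth found in Sec.~\ref{sec:frozen}. Finally, the complex spectrum of backgrounds with gain and loss, and of cells with several modulated sites, requires more than the scalar factorization in Lemma~\ref{lem:ring}.

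\end{document}
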